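\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\charac}{char}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}

\title[Scrollar invariants and Young symmetrizers]{Scrollar invariants, Koszul syzygies and Young symmetrizers}
\author{Claude}
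\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Castryck, Vermeulen and Zhao that the $i$th syzygy bundle of a simply branched degree $d$ cover of $\PP^1$ splits according to the scrollar invariants of the partition $(d-i-1,2,1^{i-1})$. A Young symmetrizer of this shape turns a product of $i+1$ field embeddings into a Koszul syzygy of the geometric generic fiber. This one syzygy maps the dual syzygy bundle onto the bundle that carries the scrollar invariants, and the two bundles have the same rank. No resolution has to be constructed and no degree has to be computed. The argument also yields Vermeulen's extension to arbitrary ramification.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{} \label{ssec:setup}
This note compares two families of vector bundles that come with a cover $\varphi : C \to \PP^1$ of degree $d \geq 4$. Here $C$ is a smooth, projective, geometrically integral curve over a field $k$ with $\charac k = 0$ or $\charac k > d$. Until~\ref{ssec:arbitrary} the cover is simply branched: every geometric fiber has at least $d-1$ points.

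Write $F = k(\PP^1)$ and $K = k(C)$, let $L$ be the Galois closure of $K/F$, and let $\overline{\varphi} : \overline{C} \to \PP^1$ be the corresponding cover. Its Galois group is $S_d$, also after passing to an algebraic closure $\overline{k}$ of $k$, see~\cite[Lem.\,6.10]{fulton}. We number the $F$-embeddings $K \hookrightarrow L$ as $\sigma_0, \ldots, \sigma_{d-1}$ and identify $\Gal(L/F)$ with $S_d = \Sym\{0, \ldots, d-1\}$ by the rule $g \circ \sigma_j = \sigma_{g(j)}$. We put
\[ \cA = \varphi_\ast \OO_C, \qquad \cB = \overline{\varphi}_\ast \OO_{\overline{C}}. \]

\subsection{} \label{ssec:scrollar}
The first family is indexed by the partitions $\lambda \vdash d$. Let $V_\lambda$ denote the Specht module over $k$. Since $k[S_d]$ is split semisimple, the isotypic decomposition of $\cB$ reads
\[ \cB \cong \bigoplus_{\lambda \vdash d} V_\lambda \otimes_k \cM_\lambda, \qquad \cM_\lambda = \Hom_{S_d}(V_\lambda, \cB). \]
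The vector bundle $\cM_\lambda$ has rank $\dim V_\lambda$, because $L$ is the regular representation over $F$. Following Castryck, Vermeulen and Zhao~\cite[\S1.3]{CVZ}, the integers $e_{\lambda,j}$ for which $\cM_\lambda \cong \bigoplus_j \OO_{\PP^1}(-e_{\lambda,j})$ are called the ``scrollar invariants of $\lambda$ with respect to $\varphi$''.\footnote{In their terminology, $\cM_\lambda$ is a ``horizontal slice'' of the isotypic component. Our references to~\cite{CVZ} follow the numbering of its extended version.}

\subsection{} \label{ssec:CE}
The second family is defined by the structure theorem of Casnati and Ekedahl~\cite[Thm.\,2.1]{CE}, which extends work of Schreyer~\cite{schreyer} and says the following, regardless of the ramification. Let
\[ \cE = (\cA/\OO_{\PP^1})^\vee \ \subseteq \ \cA^\vee = \varphi_\ast \omega_{C/\PP^1}. \]
The adjoint map $\varphi^\ast \cE \to \omega_{C/\PP^1}$ is surjective and embeds $C$ in the projective bundle $\pi : \PP(\cE) = \Proj \Sym \cE \to \PP^1$. There are vector bundles $\cN_1, \ldots, \cN_{d-2}$ on $\PP^1$ and an exact sequence
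\begin{multline} \label{eq:CE}
0 \to (\pi^\ast \cN_{d-2})(-d) \to (\pi^\ast \cN_{d-3})(-d+2) \to \cdots \\
\cdots \to (\pi^\ast \cN_2)(-3) \to (\pi^\ast \cN_1)(-2) \to \OO_{\PP(\cE)} \to \OO_C \to 0
\end{multline}
which, above every point $y \in \PP^1$, restricts to the minimal free resolution of the homogeneous coordinate ring of $\varphi^{-1}(y)$. For $1 \leq i \leq d-3$ the bundle $\cN_i$ has rank
\[ \beta_i = \frac{d}{i+1}(d-i-2)\binom{d-2}{i-1}. \]
One calls~\eqref{eq:CE} the ``relative canonical resolution'' and $\cN_i$ the ``$i$th syzygy bundle''. Its splitting type consists of the integers $b_j^{(i)}$ for which $\cN_i \cong \bigoplus_j \OO_{\PP^1}(b_j^{(i)})$.

\subsection{Contributions.} \label{ssec:contributions}
We give a new proof of the main result of~\cite{CVZ}:

\begin{theorem}[Castryck--Vermeulen--Zhao] \label{thm:main}
Let $\varphi : C \to \PP^1$ be simply branched of degree $d \geq 4$, over a field $k$ with $\charac k = 0$ or $\charac k > d$. Let $1 \leq i \leq d-3$ and $\lambda = (d-i-1,2,1^{i-1})$. Then
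\[ \cN_i^\vee \cong \cM_\lambda. \]
Equivalently, the multi-sets $\{ b_j^{(i)} \}_j$ and $\{ e_{\lambda,j} \}_j$ coincide.
\end{theorem}

\noindent From now on $i$ and $\lambda$ are as in the theorem. The isomorphism is explicit. Consider the multiplication map
\[ \mu : \cA^{\otimes (i+1)} \to \cB : a_0 \otimes a_1 \otimes \cdots \otimes a_i \mapsto \sigma_0(a_0) \sigma_1(a_1) \cdots \sigma_i(a_i), \]
and let $\theta = c \circ \mu$, where $c \in k[S_d]$ is the Young symmetrizer of shape $\lambda$ specified in~\ref{ssec:young}. We will show:

\begin{proposition} \label{prop:image}
The image of $\theta$ is isomorphic to $\cM_\lambda$.
\end{proposition}

\begin{proposition} \label{prop:factor}
The map $\theta$ factors through a surjection $\cA^{\otimes(i+1)} \to \cN_i^\vee$.
\end{proposition}

\noindent The first proposition holds because a suitable quotient of $\overline{C}$ embeds in a fiber power of $C$; see Section~\ref{sec:galois}. The second holds because $\theta$, read as a tensor, is a Koszul syzygy; see Section~\ref{sec:syzygy}. Together they give a surjection $\cN_i^\vee \to \cM_\lambda$ between bundles of equal rank.

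\subsection{Earlier proofs.}
The proof in~\cite{CVZ} has three stages. First, an entire minimal free resolution of the generic fiber is built out of subspaces of $L$. Checking that it is a complex, and that it is exact, relies on decompositions of tensor products of Specht modules~\cite[\S\S2--3]{CVZ}. Next, reduced bases turn this resolution into inequalities $e_{\lambda,j} \leq b_j^{(i)}$. Finally, both sides are shown to have the same sum, by means of a discriminant formula for resolvent covers, the resulting ``volume formula'', the Murnaghan--Nakayama rule, and the computation of $\deg \cN_i$ by Bopp and Hoff~\cite{bopphoff}; see~\cite[\S\S4--5]{CVZ}. Vermeulen~\cite{vermeulen} removed the simple branching assumption by working with the $S_d$-closure of Bhargava and Satriano~\cite{BS}. His proof follows the same plan and uses higher Specht polynomials in addition. We know of no other proof for general $d$.

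None of the three stages occurs below. Beyond the facts in~\ref{ssec:setup}--\ref{ssec:CE}, which are needed to formulate the theorem, we use only elementary ramification theory, the construction of $V_\lambda$ by a Young symmetrizer, and the hook length formula. Replacing one lemma by a computation with traces gives Vermeulen's extension as well; see~\ref{ssec:arbitrary}.

\subsection{}
Several ingredients have precedents. That $V_\lambda$ governs the syzygies of $d$ general points in $\PP^{d-2}$ was studied by Wilson~\cite[\S5]{wilson}, as is recalled in~\cite[\S1.8]{CVZ}. The idea of producing syzygies from multilinear expressions in Galois conjugates is that of~\cite{CVZ}, and for $d = 4, 5$ it goes back to Bhargava~\cite{bhargava4,bhargava5}. In particular, products of two differences of conjugates appear in~\cite[\S3.5]{CVZ}, and determinants of conjugates are used there to treat hooks. The Koszul syzygies of reducible quadrics in Lemma~\ref{lem:koszul} are classical, and are of the kind used in the Green--Lazarsfeld non-vanishing theorem~\cite[Appendix]{green}. Realizing the Galois closure inside a fiber power is classical too. What we add is the observation that a single Koszul syzygy already induces the isomorphism over all of $\PP^1$, including the branch points.

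\section{Auxiliary facts on Young symmetrizers}

\subsection{} \label{ssec:young}
We fill the Young diagram of $\lambda$ as follows:
\[
\begin{array}{ccccc}
i+1 & i+2 & i+3 & \cdots & d-1 \\
1 & 0 \\
2 \\
\vdots \\
i
\end{array}
\]
Let $H = \Sym\{i+1, \ldots, d-1\}$ be the subgroup fixing each of $0, \ldots, i$. The row group and the column group of this tableau are
\[ P = \Sym\{0,1\} \times H, \qquad Q = \Sym\{0, i+2\} \times \Sym\{1, \ldots, i+1\}, \]
and its Young symmetrizer is
\[ c = \sum_{q \in Q} \sum_{p \in P} \sgn(q)\, qp. \]
It is standard that $\varepsilon = (\dim V_\lambda / d!)\, c$ is an idempotent and that $k[S_d]\varepsilon \cong V_\lambda$.\footnote{See~\cite[Thm.\,4.3, Ex.\,4.4, Lem.\,4.26]{fultonharris}. Nothing changes in characteristic greater than $d$: the identity $c^2 = (d!/\dim V_\lambda)\,c$ holds in $\ZZ[S_d]$, and $k[S_d]c$ is the Specht module over any field~\cite[\S4]{james}.} Evaluation at $\varepsilon$ therefore identifies $\Hom_{S_d}(V_\lambda, \cB)$ with $\varepsilon \cB = c\cB$. As $ch = c$ for all $h \in H$, averaging a section of $\cB$ over $H$ does not change its image under $c$. Thus
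\begin{equation} \label{eq:slice}
\cM_\lambda \cong c\cB = c(\cB^H).
\end{equation}

\subsection{}
The four upper left boxes of $\lambda$ have hook lengths $d-1$, $d-i-1$, $i+1$ and $1$. The other boxes form a row of length $d-i-3$ and a column of length $i-1$. So the hook length formula gives
\begin{equation} \label{eq:hook}
\dim V_\lambda = \frac{d!}{(d-1)(d-i-1)(i+1)\,(d-i-3)!\,(i-1)!} = \beta_i.
\end{equation}

\section{A surjection from Galois theory} \label{sec:galois}

\subsection{}
The simple branching assumption enters through the following lemma.

\begin{lemma} \label{lem:onto}
The image of $\mu$ is $\cB^H$.
\end{lemma}

\begin{proof}
The image is clearly contained in $\cB^H$. To prove equality we may assume that $k$ is algebraically closed.\footnote{By~\ref{ssec:setup}, the Galois closure over $\overline{k}$ has function field $L \otimes_k \overline{k}$. So $\cB^H \otimes_k \overline{k}$ lies between the image of $\mu \otimes_k \overline{k}$ and the sheaf $\cB^H$ formed over $\overline{k}$, and it suffices that these two agree.} Let $f_j : \overline{C} \to C$ be the morphism given by $\sigma_j$. It is the quotient by the stabilizer $\Stab(j)$ of $j$, and $f_j(xg) = f_{g(j)}(x)$ for the right action of $S_d$ on $\overline{C}$. The algebra map $\mu : \cA^{\otimes(i+1)} \to \cB^H$ corresponds to the finite morphism
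\[ f = (f_0, \ldots, f_i) : \overline{C}/H \to C \times_{\PP^1} \cdots \times_{\PP^1} C. \]
We must show that $f$ is a closed immersion, i.e., that it is injective on closed points and on tangent vectors.

Fix a closed point $x \in \overline{C}$. The map $j \mapsto f_j(x)$ identifies the orbits of the inertia group of $x$ on $\{0, \ldots, d-1\}$ with the points of $C$ above $\overline{\varphi}(x)$, and the orbit lengths are the ramification indices. By simple branching, the inertia group is therefore $\langle \tau \rangle$, with $\tau$ a transposition or the identity.

\emph{Points.} Any point of $\overline{C}/H$ with the same image as $xH$ lies above $\overline{\varphi}(x)$, so it has the form $xgH$. Then $g(j) \in \{j, \tau(j)\}$ for all $j \leq i$. Since $g$ is injective and $\tau$ moves at most two letters, $g$ agrees on $\{0, \ldots, i\}$ either with the identity or with $\tau$. Hence $g \in \langle \tau \rangle H$ and $xgH = xH$.

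\emph{Tangent vectors.} Choose $j \leq i$ moved by $\tau$ if there is one, and $j = 0$ otherwise. In both cases $\langle \tau \rangle \cap \Stab(j) = \langle \tau \rangle \cap H$. So $f_j$ and $\overline{C} \to \overline{C}/H$ have the same ramification index at $x$, which means that the $j$th component of $f$ is unramified at $xH$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:image}]
By Lemma~\ref{lem:onto} the image of $\theta = c \circ \mu$ is $c(\cB^H)$. Now apply~\eqref{eq:slice}.
\end{proof}

\section{The Young symmetrizer gives a syzygy} \label{sec:syzygy}

\subsection{Syzygies as tensors.} \label{ssec:tensors}
The differentials of~\eqref{eq:CE} are given by maps
\[ \cN_1 \to \Sym^2 \cE, \qquad \cN_j \to \cN_{j-1} \otimes \cE \quad (2 \leq j \leq d-3). \]
These are injective on every fiber, because a differential of a minimal resolution kills no minimal generator. Since $2$ is invertible, we can view $\Sym^2 \cE$ as a direct summand of $\cE \otimes \cE$ by identifying the quadric $uv$ with $u \odot v = u \otimes v + v \otimes u$. By composition we obtain inclusions
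\[ \cN_j \ \subseteq \ \Sym^2 \cE \otimes \cE^{\otimes (j-1)} \ \subseteq \ (\cA^\vee)^{\otimes (j+1)} \qquad (1 \leq j \leq d-3) \]
that are injective on every fiber. For $j = i$, dualizing gives a surjection
\[ \rho : \cA^{\otimes (i+1)} \to \cN_i^\vee \]
whose kernel is the annihilator of $\cN_i$.

\subsection{Koszul syzygies.}
Let $E$ and $N_j$ be the $L$-vector spaces obtained by pulling back $\cE$ and $\cN_j$ along $\Spec L \to \PP^1$. Let $R = \Sym E$, and let $I \subseteq R$ be the homogeneous ideal of the fiber $\Spec (K \otimes_F L)$ of $\varphi$. Then the modules $N_j \otimes R(-j-1)$ with $1 \leq j \leq d-3$ are the first terms of the minimal free resolution of $I$. For linear forms $w, v_1, \ldots, v_j \in E$ we define
\[ [w; v_1, \ldots, v_j] = \sum_{q \in \Sym\{1, \ldots, j\}} \sgn(q)\, (w v_{q(1)}) \otimes v_{q(2)} \otimes \cdots \otimes v_{q(j)} \ \in \ R_2 \otimes E^{\otimes (j-1)}. \]

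\begin{lemma} \label{lem:koszul}
Let $1 \leq j \leq d-3$. If $wv_1, \ldots, wv_j \in I$, then $[w; v_1, \ldots, v_j] \in N_j$.
\end{lemma}

\begin{proof}
For $j = 1$ this holds because $N_1 = I_2$. Let $j \geq 2$. Grouping the terms by their last factor and using induction, we find
\[ [w; v_1, \ldots, v_j] = \sum_{r=1}^j (-1)^{j-r}\, [w; v_1, \ldots, \widehat{v_r}, \ldots, v_j] \otimes v_r \ \in \ N_{j-1} \otimes E. \]
By exactness in degree $j+1$, the space $N_j$ is the kernel of the differential on $N_{j-1} \otimes E$. Inside $R_2 \otimes E^{\otimes(j-1)}$, this differential multiplies the last two tensor factors together in $R$; for $j = 2$ these factors are $R_2$ and $E$. After this multiplication, the terms indexed by $q$ and by $q \circ (j-1 \ \, j)$ cancel.
\end{proof}

\subsection{}
It remains to recognize $\theta$ as one of these syzygies.

\begin{proof}[Proof of Proposition~\ref{prop:factor}]
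The embeddings $\sigma_j$ identify $K \otimes_F L$ with $L^d$, so our fiber consists of $d$ reduced points, numbered $0, \ldots, d-1$. The pull-back of $\cA^\vee = \varphi_\ast \omega_{C/\PP^1}$ to $\Spec L$ is
\[ \Hom_F(K,L) = L\sigma_0 \oplus \cdots \oplus L\sigma_{d-1}. \]
Here $K$ acts on $L\sigma_j$ through $\sigma_j$, so this summand is the fiber of $\omega_{C/\PP^1}$ at the $j$th point. A difference $\sigma_r - \sigma_s$ kills $1 \in K$, hence is a linear form in $E$, and it vanishes at all points other than the $r$th and the $s$th. Put
\[ w = \sigma_0 - \sigma_{i+2}, \qquad v_r = \sigma_r - \sigma_{i+1} \quad (1 \leq r \leq i). \]
As $\{0, i+2\}$ and $\{r, i+1\}$ are disjoint, $wv_r$ vanishes at all $d$ points. By Lemma~\ref{lem:koszul} we have $[w; v_1, \ldots, v_i] \in N_i$.

At the generic point, $\mu$ and $\theta$ are elements of
\[ \Hom_F(K^{\otimes (i+1)}, L) = \Hom_F(K,L) \otimes_L \cdots \otimes_L \Hom_F(K,L), \]
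and $g \circ \mu = \sigma_{g(0)} \otimes \cdots \otimes \sigma_{g(i)}$ for all $g \in S_d$. Summing over $P$, and then with signs over the two factors of $Q$, we get
\[ \theta = |H| \sum_{q \in \Sym\{1, \ldots, i+1\}} \sgn(q)\, (w \odot \sigma_{q(1)}) \otimes \sigma_{q(2)} \otimes \cdots \otimes \sigma_{q(i)}. \]
Moreover
\begin{multline*}
\sum_{q \in \Sym\{1, \ldots, i+1\}} \sgn(q)\, \sigma_{q(1)} \otimes \cdots \otimes \sigma_{q(i)} \\
= \sum_{q \in \Sym\{1, \ldots, i\}} \sgn(q)\, v_{q(1)} \otimes \cdots \otimes v_{q(i)}.
\end{multline*}
Indeed, evaluated at $a_1 \otimes \cdots \otimes a_i$ this reads
\[
\begin{vmatrix}
\sigma_1(a_1) & \cdots & \sigma_{i+1}(a_1) \\
\vdots & & \vdots \\
\sigma_1(a_i) & \cdots & \sigma_{i+1}(a_i) \\
1 & \cdots & 1
\end{vmatrix}
=
\begin{vmatrix}
v_1(a_1) & \cdots & v_i(a_1) \\
\vdots & & \vdots \\
v_1(a_i) & \cdots & v_i(a_i)
\end{vmatrix},
\]
which follows by subtracting the last column on the left from the other columns. We conclude that
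\[ \theta = |H| \cdot [w; v_1, \ldots, v_i] \in N_i. \]
So $\theta$ is an $L$-linear combination of rational sections of $\cN_i$. It therefore vanishes on the annihilator of $\cN_i$, which is the kernel of the surjection $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:image} and~\ref{prop:factor}, the map $\theta$ induces a surjection $\cN_i^\vee \to \cM_\lambda$. By~\eqref{eq:hook} both sides are vector bundles of rank $\beta_i$, so this surjection is an isomorphism.
\end{proof}

\section{An example and concluding remarks}

\subsection{Degree four.}
Let $d = 4$ and $i = 1$, and write $a^{(j)} = \sigma_j(a)$. Then
\begin{align*}
\tfrac14\, \theta(a \otimes a) & = (a^{(0)} - a^{(3)})(a^{(1)} - a^{(2)}) \\
& = (a^{(0)}a^{(1)} + a^{(2)}a^{(3)}) - (a^{(0)}a^{(2)} + a^{(1)}a^{(3)}).
\end{align*}
The first line is one of the three line pairs through four points in the plane. The second line is a difference of two roots of the cubic resolvent of $a$. This identity thus accounts for Casnati's observation~\cite{casnati} on the scrollar invariants of the cubic resolvent, which was the starting point of~\cite{CVZ}.

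\subsection{Arbitrary ramification.} \label{ssec:arbitrary}
We now drop the simple branching assumption and, as in~\cite{vermeulen}, replace the Galois closure by the $S_d$-closure of~\cite{BS}. So $L$ now denotes the quotient of $K^{\otimes d}$ for which $\Spec L$ is the complement of the diagonals in $\Spec K^{\otimes d}$. This complement is an $S_d$-torsor over $F$. In particular $L$ is a finite product of fields and is the regular representation of $S_d$. The $d$ tensor factors give maps $\sigma_j : K \to L$, which again satisfy $g \circ \sigma_j = \sigma_{g(j)}$ and identify $K \otimes_F L$ with $L^d$.

For $\cB$ we take the order in $L$ given by the $S_d$-closure of $\cA$, that is, the $\OO_{\PP^1}$-subalgebra generated by $\sigma_0(\cA), \ldots, \sigma_{d-1}(\cA)$. As before, $\cM_\lambda = \Hom_{S_d}(V_\lambda, \cB)$ is a vector bundle of rank $\dim V_\lambda$.

\begin{proposition}[Vermeulen] \label{prop:arbitrary}
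With these definitions, $\cN_i^\vee \cong \cM_\lambda$ for every cover $\varphi : C \to \PP^1$ of degree $d \geq 4$ over a field $k$ with $\charac k = 0$ or $\charac k > d$.
\end{proposition}

\begin{proof}
The proof of Proposition~\ref{prop:factor} applies to each field factor of $L$, and~\eqref{eq:slice} and~\eqref{eq:hook} are unaffected. Only Lemma~\ref{lem:onto} needs a new argument. Let $\cB_m \subseteq \cB$ be the subalgebra generated by the $\sigma_j(\cA)$ with $j < m$, and let $H_m = \Sym\{m, \ldots, d-1\}$. Clearly $\cB_m \subseteq \cB^{H_m}$. We prove equality by descending induction on $m$. The case $m = d$ is trivial, and the case $m = i+1$ is the lemma.

For $m < d$, a local section of $\cB^{H_m} \subseteq \cB^{H_{m+1}} = \cB_{m+1}$ is a sum of terms $b\,\sigma_m(a)$ with $b \in \cB_m$ and $a \in \cA$. Averaging over $H_m$ leaves the section unchanged and turns each term into
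\[ \frac{b}{d-m} \sum_{j \geq m} \sigma_j(a) = \frac{b}{d-m} \Big( \Tr_{K/F}(a) - \sum_{j < m} \sigma_j(a) \Big), \]
which lies in $\cB_m$.
\end{proof}

\subsection{Other base curves.}
That the base is $\PP^1$ was used only to know that the geometric Galois group is $S_d$, and to speak of splitting types. The isomorphism in Theorem~\ref{thm:main} therefore holds, with the same proof, for simply branched covers of any smooth projective curve whose geometric Galois group is $S_d$. Proposition~\ref{prop:arbitrary} holds over any such base curve with no condition on the group.

\end{document}
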